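\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of global existence for semilinear wave equations
with space-dependent critical damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We give a short, self-contained proof of Sobajima's theorem
[J.\ Math.\ Soc.\ Japan (2023), 603--627] on small global solutions of
$\pa_t^2u-\Delta u+\frac{V_0}{|x|}\pa_tu=f(u)$ in an exterior domain,
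with $f(u)=|u|^{p-1}u$ or $|u|^p$.
The nonlinear term carries a better weight than the solution, so Duhamel's
formula reduces the theorem to an estimate for the homogeneous equation.
That estimate follows from a single energy inequality, applied to the solution
and to a primitive of it in time.
No special function and no auxiliary parabolic problem is needed.}
\end{quote}

\section{Introduction}

This note is concerned with the exterior problem
\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-\Delta u+\dfrac{V_0}{|x|}\pa_tu=f(u) & \text{in}\ \Omega\times(0,T),\\
u=0 & \text{on}\ \pa\Omega\times(0,T),\\
(u,\pa_tu)(0)=(u_0,u_1) & \text{in}\ \Omega.
\end{cases}
\end{equation}
Here $N\geq3$, $\Omega\subset\R^N$ is a smooth exterior domain whose closure
does not contain the origin, $V_0>0$, and $f(u)$ is either $|u|^{p-1}u$ or $|u|^p$.
All functions are real-valued.
The damping term scales like the wave operator, and for this reason the size of
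$V_0$ affects the range of $p$ in which small solutions are global.

We recall what is known for $f(u)=|u|^p$ in the whole space.
Without damping, the threshold for small data global existence is the Strauss
exponent $p_S(N)$, first found for $N=3$ by John \cite{John}.
With constant damping it is the Fujita exponent $1+\frac2N$
(Todorova--Yordanov \cite{TY}, Zhang \cite{Zhang}).
For a damping coefficient of size $|x|^{-\alpha}$ at infinity with $0<\alpha<1$,
Ikehata--Todorova--Yordanov \cite{ITY09} identified it as $1+\frac{2}{N-\alpha}$.

In the critical case $\alpha=1$, Ikehata--Todorova--Yordanov \cite{ITY13} showed
that the energy of linear solutions with compactly supported data decays like
$t^{-V_0}$ if $1<V_0<N$, and almost like $t^{-N}$ if $V_0\geq N$.
Blowup was proved by Li \cite{Li} for $p\leq1+\frac2{N-1}$, and by
Ikeda--Sobajima \cite{IS} for $\frac N{N-1}<p\leq p_S(N+V_0)$ when
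$V_0<\frac{(N-1)^2}{N+1}$.
For $N=3$ and the coefficient $V_0(1+|x|)^{-1}$ with $V_0\leq\frac17$,
Adamson--Metcalfe--Wang \cite{AMW} recently obtained global solutions for
$p>p_S(3+V_0)$.
For $V_0>N-2$, global solutions of \eqref{P} were constructed by
Sobajima \cite{So}. Our aim is to give a simpler proof of this last result.

We use the same notion of solution as \cite{So}.
Let $\{S(t)\}_{t\geq0}$ be the $C_0$-semigroup on
$\mathcal H=H^1_0(\Omega)\times L^2(\Omega)$ generated by
$(w,z)\mapsto(z,\Delta w-V_0|x|^{-1}z)$ with domain
$(H^2(\Omega)\cap H^1_0(\Omega))\times H^1_0(\Omega)$; see e.g.\ \cite{CH}.

\begin{definition}
A weak solution of \eqref{P} in $(0,T)$ is a function
$u\in C([0,T);H^1_0(\Omega)\cap L^{2p}(\Omega))\cap C^1([0,T);L^2(\Omega))$
such that
\begin{equation}\label{duhamel}
(u(t),\pa_tu(t))=S(t)(u_0,u_1)+\int_0^tS(t-s)\big(0,f(u(s))\big)\,ds,
\quad 0\leq t<T.
\end{equation}
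It is global if $T=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $V_0>N-2$ and
$1+\frac{4}{N-2+\min\{N,V_0\}}<p\leq\frac{N}{N-2}$, and put
\[
a=\frac{4}{p-1}-N+2.
\]
There are positive constants $\delta_0$ and $C$, depending only on $N$, $p$ and
$V_0$, with the following property.
If $0<\delta\leq\delta_0$ and $(u_0,u_1)\in\mathcal H$ satisfies
\begin{equation}\label{data}
\int_\Omega\big(|\nabla u_0|^2+u_1^2\big)(1+|x|)^a\,dx\leq\delta,
\end{equation}
then \eqref{P} has a unique global weak solution $u$, and
\begin{equation}\label{est:main}
\int_\Omega\big(|\nabla u(t)|^2+(\pa_tu(t))^2\big)(1+t+|x|)^a\,dx\leq C\delta,
\quad t\geq0.
\end{equation}
\end{theorem}

\begin{remark}
For $p<\frac N{N-2}$ this is \cite[Theorem 1.2]{So}.
The endpoint $p=\frac{N}{N-2}$ requires no extra work.
The condition on $p$ is equivalent to
\begin{equation}\label{range}
N-2\leq a<\min\{N,V_0\}.
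\end{equation}
\end{remark}

Let us explain where the proof becomes shorter.
The argument of \cite{So} rests on a weighted space-time estimate for the
\emph{inhomogeneous} linear equation.
For $a\geq N-1$, which covers the exponents near $1+\frac2{N-1}$, that estimate is
obtained by decomposing the solution with the help of an elliptic, a parabolic and
a second hyperbolic problem.
The parabolic part is then estimated with the weights of
Sobajima--Wakasugi \cite{SW}, which are built from Kummer's confluent
hypergeometric functions.
We neither prove nor use the inhomogeneous estimate. Instead we make three
observations.
\begin{itemize}
\item[\bf (i)]
The energy with weight $(1+t+|x|)^a$ controls $f(u)^2$ with weight
$(1+t+|x|)^{a+2}$.
If the Duhamel term is measured with an exponent $b$ slightly larger than $a$,
the time integral in \eqref{duhamel} stays bounded.
Hence only the \emph{homogeneous} equation has to be studied.
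\item[\bf (ii)]
A homogeneous solution $w$ is the time derivative of another homogeneous
solution $U$.
The only bad term in the energy inequality for $w$ with weight $|x|^b$ is a good
term in the same inequality for $U$ with weight $|x|^{b-2}$.
\item[\bf (iii)]
A bound for the energy with weight $|x|^b$ already implies the decay rate
$t^{-b}$, by comparing the times $t/2$ and $t$.
No time-dependent multiplier is needed.
\end{itemize}

The individual tools are not new.
The energy functional of Lemma \ref{lem:energy} and its differential inequality
are those of \cite[Section 3.1]{So}, where the idea is attributed to
\cite{ITY13}; we rederive them in a form in which positivity is visible pointwise.
The construction of $U$ from a Poisson equation is due to Morawetz \cite{Mo}.
Its variant by Ikehata--Matsuyama \cite{IM} also motivated the decomposition in
\cite{So}.
Step (iii) is an interpolation argument of Nash type.
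Measuring the nonlinear term in a better space than the data, as in (i), is
familiar from scale-critical problems for the heat equation (Weissler \cite{We})
and for constant damping (Ikeda--Inui--Okamoto--Wakasugi \cite{IIOW}).
Apart from basic semigroup theory, we quote only the Sobolev inequality and the
$H^2$-solvability of the Dirichlet problem in a smooth bounded domain
\cite[Theorems 9.9 and 9.25]{Br}.

Section \ref{sec:prelim} contains two weighted inequalities.
The homogeneous problem is treated in Section \ref{sec:hom}, and
Theorem \ref{thm:main} is proved in Section \ref{sec:GE}.

\section{Preliminaries}\label{sec:prelim}

From now on $r=|x|$.
The letter $C$ denotes positive constants which depend only on $N$, $V_0$ and the
exponents $p$, $b$, $c$ in use.
In particular they do not depend on the domain, nor on the parameters $R$ and $T$
below. We begin with the Hardy inequality.

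\begin{lemma}\label{lem:hardy}
Let $\rho=(R+r)^c$ with $R,c\geq0$. Then every $\phi\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{hardy}
\int_\Omega\frac{\phi^2}{r^2}\rho\,dx
\leq\frac{4}{(N-2)^2}\int_\Omega|\nabla\phi|^2\rho\,dx.
\end{equation}
If the right-hand side is finite, there are $\phi_n\in C_0^\infty(\Omega)$ with
$\phi_n\to\phi$ in $H^1_0(\Omega)$ and
$\int_\Omega|\nabla(\phi_n-\phi)|^2\rho\,dx\to0$.
\end{lemma}

\begin{proof}
The weight $\rho_n=\min\{\rho,n\}$ is nondecreasing in $r$, so
${\rm div}(\rho_nx/r^2)\geq(N-2)\rho_n/r^2$.
For $\phi\in C_0^\infty(\Omega)$ it follows that
\[
(N-2)\int_\Omega\frac{\phi^2}{r^2}\rho_n\,dx
\leq-2\int_\Omega\phi\,\frac{x}{r^2}\cdot\nabla\phi\,\rho_n\,dx.
\]
The Schwarz inequality gives \eqref{hardy} with $\rho_n$ in place of $\rho$.
We extend this to $H^1_0(\Omega)$ by density and let $n\to\infty$.

Next take $\zeta\in C_0^\infty(\R^N)$ with $\zeta=1$ for $r\leq1$, and put
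$\zeta_n=\zeta(\cdot/n)$.
The function $|\nabla(\phi-\zeta_n\phi)|$ vanishes for $r<n$ and is at most
$C(|\nabla\phi|+|\phi|/r)$.
By \eqref{hardy}, $\zeta_n\phi\to\phi$ in both of the required senses.
Finally, $\zeta_n\phi$ is an $H^1$-limit of functions in $C_0^\infty(\Omega)$
supported in ${\rm supp}\,\zeta_n$, where $\rho$ is bounded.
\end{proof}

The second inequality is of Caffarelli--Kohn--Nirenberg type \cite{CKN}.
As in \cite{So}, it is an interpolation between the Hardy and Sobolev inequalities.

\begin{lemma}\label{lem:CKN}
Let $p$ and $a$ be as in Theorem \ref{thm:main}, and let $\Psi=R+r$ with $R\geq0$.
Then
\[
\big\|\Psi^{\frac{a+2}{2p}}\phi\big\|_{L^{2p}(\Omega)}
\leq C\big\|\Psi^{\frac a2}\nabla\phi\big\|_{L^2(\Omega)},
\quad\phi\in H^1_0(\Omega).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hardy} and Fatou's lemma we may take $\phi\in C_0^\infty(\Omega)$.
Put $z=\Psi^{a/2}\phi$.
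Since $r\leq\Psi$ and $|\nabla\Psi|=1$, \eqref{hardy} gives
$\|z/\Psi\|_{L^2}+\|\nabla z\|_{L^2}\leq C\|\Psi^{a/2}\nabla\phi\|_{L^2}$.
The number $\theta=\frac{N(p-1)}{2p}\in(0,1]$ satisfies
\[
\frac1{2p}=\frac{1-\theta}{2}+\theta\,\frac{N-2}{2N},
\qquad
\frac{a+2}{2p}=\frac a2-(1-\theta),
\]
where the second relation is just $(p-1)(a+N-2)=4$.
Thus $\Psi^{\frac{a+2}{2p}}|\phi|=|z/\Psi|^{1-\theta}|z|^\theta$.
We conclude by the H\"older inequality and the Sobolev inequality
$\|z\|_{L^{2N/(N-2)}}\leq C\|\nabla z\|_{L^2}$.
\end{proof}

\section{The homogeneous problem}\label{sec:hom}

The goal of this section is the following estimate for the equation
\begin{equation}\label{H}
\pa_t^2w-\Delta w+\frac{V_0}{r}\pa_tw=0.
\end{equation}

\begin{proposition}\label{prop:lin}
Let $1\leq b<\min\{N,V_0\}$, $(w_0,w_1)\in\mathcal H$ and
$(w(t),\pa_tw(t))=S(t)(w_0,w_1)$. Then for all $R\geq0$ and $t\geq0$,
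\[
\int_\Omega\big(|\nabla w(t)|^2+(\pa_tw(t))^2\big)(R+t+r)^b\,dx
\leq C\int_\Omega\big(|\nabla w_0|^2+w_1^2\big)(R+r)^b\,dx.
\]
\end{proposition}

We first pass to a bounded domain.
By Lemma \ref{lem:hardy}, the continuity of $S(t)$ on $\mathcal H$ and Fatou's
lemma, it suffices to consider $w_0,w_1\in C_0^\infty(\Omega)$, supported in
$\{r\leq R_0\}$, say.
Then $w(t)$ vanishes for $r>R_0+t$.
Indeed, if $\chi\geq0$ is smooth and nondecreasing, $\chi$ and $\chi'$ are bounded,
and $\chi$ vanishes exactly on $(-\infty,R_0]$, then \eqref{H} gives
\[
\frac{d}{dt}\int_\Omega\big(|\nabla w|^2+(\pa_tw)^2\big)\chi(r-t)\,dx
\leq-\int_\Omega\Big|\nabla w+\frac xr\pa_tw\Big|^2\chi'(r-t)\,dx\leq0.
\]
Fix $T>0$, and let $D$ be the intersection of $\Omega$ with a ball $B(0,R_1)$
which contains $\R^N\setminus\Omega$ and has radius $R_1>R_0+T$.
Then $w$ is a \emph{strong solution} in $D$, by which we mean a solution of
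\eqref{H} in the class
\[
C^2([0,T];L^2(D))\cap C^1([0,T];H^1_0(D))\cap C([0,T];H^2(D)).
\]
All powers of $r$ are smooth on $\overline D$, which justifies the computations
below. In the rest of this section $0\leq t\leq T$, and we write
\[
E_c(w;t)=\int_D\big(|\nabla w(t)|^2+(\pa_tw(t))^2\big)r^c\,dx.
\]
Multiplying \eqref{H} by $\pa_tw$, we see that $E_0(w;t)$ is nonincreasing.

\subsection{The basic energy inequality}

For $c\in\R$ put
\[
\gamma_c=\frac{N-3+c}{2},\qquad
q_c=\gamma_c(N-2-\gamma_c)=\frac{(N-2)^2-(c-1)^2}{4},
\]
and $\nabla_{\!c}\phi=\nabla\phi+\gamma_c\frac{x}{r^2}\phi$.

\begin{lemma}\label{lem:green}
For $\phi\in H^2(D)\cap H^1_0(D)$, $z\in H^1_0(D)$ and $k\in\R$,
\begin{align}
\nonumber
-\int_D(\Delta\phi)z\,r^k\,dx
&=\int_D\Big(\nabla_{\!c}\phi\cdot\nabla_{\!c}z+q_c\frac{\phi z}{r^2}\Big)r^k\,dx\\
\label{green1}
&\quad+k\int_Dz\,\frac xr\cdot\nabla_{\!c}\phi\;r^{k-1}\,dx,\\
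\label{green2}
-\int_D(\Delta\phi)\phi\,r^{c-1}\,dx
&=\int_D\Big(|\nabla_{\!c}\phi|^2+q_c\frac{\phi^2}{r^2}\Big)r^{c-1}\,dx.
\end{align}
\end{lemma}

\begin{proof}
Since ${\rm div}(x/r^2)=(N-2)/r^2$, we have
\[
\nabla_{\!c}\phi\cdot\nabla_{\!c}z+q_c\frac{\phi z}{r^2}
=\nabla\phi\cdot\nabla z+\gamma_c\,{\rm div}\Big(\frac{x}{r^2}\phi z\Big).
\]
Integration gives \eqref{green1} for $k=0$.
For general $k$, replace $z$ by $r^kz$ and use
$\nabla_{\!c}(r^kz)=r^k\nabla_{\!c}z+kr^{k-2}xz$.
If $z=\phi$ and $k=c-1$, the last integrand in \eqref{green1} equals
$\frac12{\rm div}(r^{c-3}\phi^2x)$, because $2\gamma_c=N-3+c$.
This proves \eqref{green2}.
\end{proof}

Consider the functional
\[
G_c(w;t)=\int_D\bigg[\Big(\pa_tw+\frac{V_0}{2r}w\Big)^2+|\nabla_{\!c}w|^2
+\Big(q_c+\frac{V_0^2}{4}\Big)\frac{w^2}{r^2}\bigg]r^c\,dx.
\]

\begin{lemma}\label{lem:energy}
Let $0\leq c<V_0$. Every strong solution $w$ in $D$ satisfies
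$C^{-1}E_c(w;t)\leq G_c(w;t)\leq CE_c(w;t)$ and
\begin{equation}\label{basic}
\frac{d}{dt}G_c(w;t)
+(V_0-c)\int_D\big((\pa_tw)^2+|\nabla_{\!c}w|^2\big)r^{c-1}\,dx
+V_0q_c\int_Dw^2r^{c-3}\,dx\leq0.
\end{equation}
\end{lemma}

\begin{proof}
We have $(c-1)^2\leq(N-2)^2$ if $c\leq1$, and $(c-1)^2<V_0^2$ if $c>1$.
Hence $q_c+V_0^2/4>0$, and the bracket in $G_c$ is pointwise comparable to
$(\pa_tw)^2+|\nabla w|^2+w^2/r^2$.
The first assertion now follows from \eqref{hardy}.

For the second we multiply \eqref{H} by $(2\pa_tw+\frac{V_0}{r}w)r^c$.
On the one hand,
\[
\Big(\pa_t^2w+\frac{V_0}{r}\pa_tw\Big)\Big(2\pa_tw+\frac{V_0}{r}w\Big)
=\pa_t\bigg[\Big(\pa_tw+\frac{V_0}{2r}w\Big)^2+\frac{V_0^2}{4r^2}w^2\bigg]
+\frac{V_0}{r}(\pa_tw)^2.
\]
On the other hand, the terms containing $\Delta w$ are given by \eqref{green1}
with $z=2\pa_tw$, $k=c$, and by \eqref{green2}. Adding up, we obtain
\[
\frac{d}{dt}G_c(w;t)
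+V_0\int_D\Big((\pa_tw)^2+|\nabla_{\!c}w|^2+q_c\frac{w^2}{r^2}\Big)r^{c-1}\,dx
=-2c\int_D\pa_tw\,\frac xr\cdot\nabla_{\!c}w\;r^{c-1}\,dx.
\]
Since $2|\pa_tw||\nabla_{\!c}w|\leq(\pa_tw)^2+|\nabla_{\!c}w|^2$, this gives
\eqref{basic}.
\end{proof}

\subsection{Boundedness of the weighted energy}

\begin{lemma}\label{lem:bound}
If $1\leq b<\min\{N,V_0\}$, then $E_b(w;t)\leq CE_b(w;0)$.
\end{lemma}

\begin{proof}
If $b\leq N-1$, then $q_b\geq0$ and Lemma \ref{lem:energy} with $c=b$ gives the
claim. Let $b>N-1$, so that $0<b-2<N-2$.
By the same lemma it is enough to prove
\begin{equation}\label{error}
\int_0^T\!\!\int_Dw^2r^{b-3}\,dx\,dt\leq CE_b(w;0).
\end{equation}
Put $g=w_1+\frac{V_0}{r}w_0$, let $h\in H^2(D)\cap H^1_0(D)$ solve $\Delta h=g$,
and define
\[
U(t)=h+\int_0^tw(s)\,ds.
\]
Integrating \eqref{H} in time, we find
$\pa_t^2U-\Delta U+\frac{V_0}{r}\pa_tU=g-\Delta h=0$.
Thus $U$ is a strong solution in $D$ with $\pa_tU=w$.
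Since $|b-3|\leq N-2$, we have $q_{b-2}\geq0$.
Lemma \ref{lem:energy}, applied to $U$ with $c=b-2$, therefore yields
\begin{equation}\label{U}
\int_0^T\!\!\int_Dw^2r^{b-3}\,dx\,dt\leq CE_{b-2}(U;0)
=C\int_D\big(|\nabla h|^2+w_0^2\big)r^{b-2}\,dx.
\end{equation}
It remains to estimate $h$.
The number $q=q_{b-1}=\frac14\big((N-2)^2-(b-2)^2\big)$ is positive; this is the
only place where $b<N$ is essential. By \eqref{green2} with $c=b-1$,
\begin{align*}
\int_D\Big(|\nabla_{\!b-1}h|^2+q\frac{h^2}{r^2}\Big)r^{b-2}\,dx
&=-\int_Dgh\,r^{b-2}\,dx\\
&\leq\frac q2\int_Dh^2r^{b-4}\,dx+\frac1{2q}\int_Dg^2r^b\,dx.
\end{align*}
As $|\nabla h|\leq|\nabla_{\!b-1}h|+C|h|/r$, we get
$\int_D|\nabla h|^2r^{b-2}\,dx\leq C\int_Dg^2r^b\,dx$.
Hence the right-hand side of \eqref{U} is at most
$C\int_D(w_1^2+w_0^2/r^2)r^b\,dx$, and \eqref{error} follows from \eqref{hardy}.
\end{proof}

\subsection{Decay of the energy}

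\begin{lemma}\label{lem:decay}
If $1\leq b<\min\{N,V_0\}$, then $t^bE_0(w;t)\leq CE_b(w;0)$.
\end{lemma}

\begin{proof}
Take $c=1$. Then $q_1>0$, and both sides of \eqref{green2} equal
$\int_D|\nabla\phi|^2\,dx$. So \eqref{basic} implies
\[
\frac{d}{dt}G_1(w;t)+(V_0-1)E_0(w;t)\leq0.
\]
We integrate over $[t/2,t]$ and use the monotonicity of $E_0$, the H\"older
inequality and Lemma \ref{lem:bound}:
\[
tE_0(w;t)\leq CE_1(w;t/2)\leq CE_0(w;t/2)^{1-\frac1b}E_b(w;0)^{\frac1b}.
\]
Multiplying by $t^{b-1}$, we see that the finite number
$M=\max_{0\leq t\leq T}t^bE_0(w;t)$ satisfies
$M\leq CM^{1-\frac1b}E_b(w;0)^{\frac1b}$. Hence $M\leq CE_b(w;0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
By Lemmas \ref{lem:bound} and \ref{lem:decay} and the monotonicity of $E_0$,
the left-hand side is at most
\[
3^b\big(R^bE_0(w;t)+t^bE_0(w;t)+E_b(w;t)\big)
\leq C\big(R^bE_0(w;0)+E_b(w;0)\big).
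\]
Since $T$ is arbitrary and $C$ does not depend on $T$ or $D$, the proposition
follows.
\end{proof}

\section{The semilinear problem in exterior domains}\label{sec:GE}

Let $p$ and $a$ be as in Theorem \ref{thm:main}, and put $\Psi(t)=1+t+r$.
For $W=(w_0,w_1)\in\mathcal H$ we write
\[
\|W\|_{c,t}=\Big(\int_\Omega\big(|\nabla w_0|^2+w_1^2\big)\Psi(t)^c\,dx\Big)^{1/2}
\in[0,\infty].
\]
Let $Z$ be the Banach space of all $F\in C([0,\infty);L^2(\Omega))$ such that
\[
\|F\|_Z=\sup_{t\geq0}\big\|\Psi(t)^{\frac a2+1}F(t)\big\|_{L^2(\Omega)}<\infty.
\]
Given $(u_0,u_1)\in\mathcal H$ and $F\in Z$, the formula
\[
\mathcal U_F(t)=(u_F(t),\pa_tu_F(t))
=S(t)(u_0,u_1)+\int_0^tS(t-s)(0,F(s))\,ds
\]
defines a function
$u_F\in C([0,\infty);H^1_0(\Omega))\cap C^1([0,\infty);L^2(\Omega))$.

\begin{lemma}\label{lem:duhamel}
For all $t\geq0$,
$\|\mathcal U_F(t)\|_{a,t}\leq C\big(\|(u_0,u_1)\|_{a,0}+\|F\|_Z\big)$.
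\end{lemma}

\begin{proof}
Let $b$ be the midpoint of $a$ and $\min\{N,V_0\}$, and put $\ep=\frac{b-a}{2}$.
By \eqref{range}, $1\leq a<b<\min\{N,V_0\}$ and $0<\ep<1$.
Proposition \ref{prop:lin} with exponent $a$ and $R=1$ bounds the free term.
For the other term we apply it with exponent $b$ and $R=1+s$:
\begin{align*}
\|S(t-s)(0,F(s))\|_{a,t}
&\leq(1+t)^{-\ep}\|S(t-s)(0,F(s))\|_{b,t}\\
&\leq C(1+t)^{-\ep}\big\|\Psi(s)^{\frac a2+\ep}F(s)\big\|_{L^2}\\
&\leq C(1+t)^{-\ep}(1+s)^{\ep-1}\|F\|_Z.
\end{align*}
Since $\int_0^t(1+s)^{\ep-1}\,ds\leq\ep^{-1}(1+t)^\ep$, the Minkowski inequality
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both choices of $f$ satisfy $f(0)=0$ and
$|f(\xi)-f(\eta)|\leq p(|\xi|+|\eta|)^{p-1}|\xi-\eta|$.
By the H\"older inequality, for every weight $\omega>0$,
\begin{equation}\label{lip}
\|\omega^p(f(u)-f(v))\|_{L^2}
\leq p\big(\|\omega u\|_{L^{2p}}+\|\omega v\|_{L^{2p}}\big)^{p-1}
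\|\omega(u-v)\|_{L^{2p}}.
\end{equation}

{\bf Step 1 (uniqueness).}
Since $H^1_0(\Omega)\subset L^{2p}(\Omega)$, \eqref{lip} with $\omega=1$ shows that
$f:H^1_0(\Omega)\to L^2(\Omega)$ is Lipschitz on bounded sets.
A weak solution is bounded in $H^1_0(\Omega)$ on compact time intervals.
Hence \eqref{duhamel} and the Gronwall inequality show that two weak solutions
with the same data coincide.

{\bf Step 2 (existence).}
Assume \eqref{data}, and let $B=\{F\in Z\,;\,\|F\|_Z\leq\sqrt\delta\}$.
For $F\in B$ we have $f(u_F)\in C([0,\infty);L^2(\Omega))$ by Step 1.
Take $\omega=\Psi(t)^{\frac{a+2}{2p}}$, so that $\omega^p=\Psi(t)^{\frac a2+1}$.
For $F,\widetilde F\in B$, Lemmas \ref{lem:CKN} and \ref{lem:duhamel} give
\[
\|\omega u_F(t)\|_{L^{2p}}\leq C\sqrt\delta,\qquad
\|\omega(u_F(t)-u_{\widetilde F}(t))\|_{L^{2p}}\leq C\|F-\widetilde F\|_Z,
\]
where the second bound uses Lemma \ref{lem:duhamel} with zero initial data.
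By \eqref{lip} there is a constant $C_*$, depending only on $N$, $p$ and $V_0$,
such that
\[
\|f(u_F)\|_Z\leq C_*\delta^{\frac p2},\qquad
\|f(u_F)-f(u_{\widetilde F})\|_Z\leq C_*\delta^{\frac{p-1}{2}}\|F-\widetilde F\|_Z.
\]
Define $\delta_0$ by $C_*\delta_0^{(p-1)/2}=\frac12$.
For $\delta\leq\delta_0$ the map $F\mapsto f(u_F)$ is a contraction of $B$ into
itself, and so it has a fixed point $F$.
Then $u=u_F$ is a global weak solution of \eqref{P}.
Lemma \ref{lem:duhamel} gives $\|\mathcal U_F(t)\|_{a,t}\leq C\sqrt\delta$,
which is \eqref{est:main}.
\end{proof}

\end{document}
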